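\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\epsilon}
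\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CI}{C^\infty}
\newcommand{\CIc}{C^\infty_{\mathrm c}}
\newcommand{\CIdot}{\dot C^\infty}
\newcommand{\pfstep}[1]{$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title{Gluing small black holes by outward integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 83C05, 35B25, Secondary 35C20, 83C57}

\begin{abstract}
  We give a short proof of Hintz's gluing theorem for the vacuum constraint equations in $n\geq 3$ dimensions: an $\eps$-rescaled asymptotically flat data set can be inserted near a point of any initial data set without KIDs near that point, and the resulting family is polyhomogeneous jointly in $\eps$ and the spatial variables. Our family is moreover smooth at the scale of the small black hole, and the exponents of its expansion are explicit.

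  In Landau--Lifshitz variables the constraints are semilinear. Near the gluing point they reduce to a Volterra integral equation, which we solve by Picard iteration in the supremum norm. The expansion is read off from this equation, so no formal solution has to be constructed.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{SI}

Fix $n\geq 3$. A Riemannian metric $\gamma$ and a symmetric 2-tensor $k$ on an $n$-manifold $X$ form an \emph{initial data set} with cosmological constant $\Lambda\in\R$ when they obey the constraint equations
\begin{equation}
\label{EqICE}
  R_\gamma-|k|_\gamma^2+(\tr_\gamma k)^2=2\Lambda,\qquad
  \operatorname{div}_\gamma\bigl(k-(\tr_\gamma k)\gamma\bigr)=0.
\end{equation}
Let $\cU^\circ$ be a connected, precompact, smoothly bounded open neighborhood of a point $\fp\in X$. One says that there are \emph{no KIDs} in $\cU^\circ$ if the formal adjoint of the linearization of~\eqref{EqICE} at $(\gamma,k)$ is injective on sections which are smooth on $\ol{\cU^\circ}$. Let $(\hat\gamma,\hat k)$ be a second, asymptotically flat, initial data set with cosmological constant $0$, defined on $\R^n\setminus\hat K^\circ$ with $\hat K$ compact. We write $x$ for normal coordinates at $\fp$ and give a new proof of the following theorem of Hintz \cite{Hintz}.

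\begin{thm}[Main result, rough version]
\label{ThmI}
  If there are no KIDs in $\cU^\circ$, then for small $\eps>0$ there are solutions $(\gamma_\eps,k_\eps)$ of~\eqref{EqICE} on $X\setminus\eps\hat K^\circ$ such that:
  \begin{enumerate}
  \item $(\gamma_\eps,k_\eps)$ equals $(\gamma,k)$ outside $\cU^\circ$, and tends to $(\gamma,k)$ away from $\fp$ as $\eps\searrow 0$;
  \item the components of $(\gamma_\eps,\eps k_\eps)$ at $x=\eps\hat x$ tend to those of $(\hat\gamma,\hat k)$ at $\hat x$;
  \item the family is polyhomogeneous on the blow-up of $[0,1)_\eps\times X$ at $(0,\fp)$.
  \end{enumerate}
\end{thm}

The precise statement is Theorem~\ref{ThmGl}. It yields the detailed result \cite[Theorem~5.2]{Hintz}, with more information on the index sets. One clause of that result cannot hold as printed when $\Lambda\neq 0$; Remark~\ref{RmkGlLambda} explains this and what we prove in its place.

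\subsection{Context}
\label{SsIC}

Localized deformations of initial data without KIDs go back to Corvino \cite{Corvino}, Corvino--Schoen \cite{CorvinoSchoen}, and Chru\'sciel--Delay \cite{ChruscielDelay}. Families with the two limits in Theorem~\ref{ThmI} were obtained, without localization, by Stavrov Allen \cite{Stavrov} using the conformal method. The only proof of the full theorem known to us is that of \cite{Hintz}. It inverts the linearized constraints on the asymptotically flat space, on the punctured manifold, and uniformly on the glued manifold, using b-, 00-, and q-analysis. The first two inverses are applied alternately to build a formal solution, and the third corrects it to a true one.

We use instead explicit solution operators with support in cones. These were introduced for the divergence by Oh--Tataru \cite{OhTataru}, in the spirit of Bogovskii's formula, and for the constraints by Mao--Tao \cite{MaoTao}, who also let the cone depend on the direction of the source point to obtain outgoing operators. Mao--Oh--Tao \cite{MaoOhTao} simplified several gluing theorems with such operators, and Isett--Mao--Oh--Tao \cite{IMOT} developed a general theory with variable coefficients. Our kernels are variants of theirs, and Proposition~\ref{PropCEDef} is a parameter-dependent form of the Corvino--Schoen and Chru\'sciel--Delay deformation theorem, proved in their manner. The variables of~\S\ref{SCE} are the spatial version of those of Landau--Lifshitz \cite[\S96]{LandauLifshitz}. The total space, the superposition of the two data sets, and the device of tolerating errors on an open set are taken from \cite{Hintz}. What we contribute is the reduction to a single semilinear Volterra equation and the direct proof that its solution is polyhomogeneous.

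\subsection{Gluing and asymptotic expansions}
\label{SsIG}

Put $r=|x|$ and $\sigma=\eps/r$. In the variables $\fg=(\det\gamma)\gamma^{-1}$ and $\pi=k^\sharp-(\tr_\gamma k)\gamma^{-1}$, the constraints prescribe $(\pa_i\pa_j\fg^{i j},\pa_i\pi^{i j})$ as a function of $(\fg,\pa\fg,\pi)$. This holds in every chart and without any smallness assumption. The proof then has three steps.
\begin{enumerate}
\item Both data sets are nearly flat in $R\eps\leq r\leq r_0$ if $R$ is large and $r_0$ is small. There we correct their superposition using a right inverse of the flat operator which moves supports only outward. Since nothing is imposed at $r=r_0$, there is no cokernel. Semilinearity makes the resulting integral equation weakly singular, so it is solved in the supremum norm.
\item A function has an expansion in $\sigma$ when suitable polynomials in $\sigma\pa_\sigma$ improve its decay. Our integral operator commutes with $\sigma\pa_\sigma$, and this leads to a short induction for polyhomogeneity.
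\item At the fixed scale $r\sim r_0$ the solution converges to $(\gamma,k)$. We cut it off there and remove the error by the implicit function theorem. Only this step needs the absence of KIDs.
\end{enumerate}
No result of the papers above is used in the proof. We rely only on textbook analysis: Riesz--Schauder theory, the implicit function theorem, interpolation between $C^m$ norms, and the smoothness of composition operators on $C^m$ and on $H^t$, $t>\frac n2$.

\subsection*{Outline of the paper}

The function spaces and solution operators are set up in~\S\ref{SB}. The semilinear form of the constraints and the deformation result are in~\S\ref{SCE}. The main theorem is stated and proved in~\S\ref{SGl}, and~\S\ref{SA} records two consequences.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric and analytic background}
\label{SB}

\subsection{The total gluing space; polyhomogeneity}
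\label{SsBPhg}

The blow-up $\tilde X$ of $[0,1)_\eps\times X$ at $(0,\fp)$ has two boundary hypersurfaces: the front face $\hat X$ and the lift $X_\circ$ of $\{\eps=0\}$. It is covered by $[0,1)\times(X\setminus\{\fp\})$ and the two charts
\[
  (\eps,\hat x),\quad \hat x=\frac{x}{\eps};\qquad\qquad
  (r,\sigma,\omega),\quad r=|x|,\ \ \sigma=\frac{\eps}{r},\ \ \omega=\frac{x}{r}.
\]
In the second chart, $\hat X=\{r=0\}$ and $X_\circ=\{\sigma=0\}$.

Fix a set of exponents $\Gamma\subset\{\Re z>0\}\subset\C$ which is closed under addition, contains all integers $\geq n-2$, and has only finitely many elements in each half plane $\Re z\leq C$. Fix also $0<\delta<\min\Re\Gamma$. In particular, $\delta<n-2$.

A smooth function $a(\sigma)$ of small $\sigma>0$, with values in a Banach or Fr\'echet space, is \emph{$\Gamma$-polyhomogeneous} if for each $\beta$ there is a finite sum
\begin{equation}
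\label{EqBSum}
  \sum\sigma^z(\log\sigma)^l a_{z,l},\qquad z\in\Gamma,\ \ l\in\N_0,
\end{equation}
whose difference from $a$ is $\cO(\sigma^\beta)$ together with all its $\sigma\pa_\sigma$-derivatives. We complexify the space where necessary. The coefficients with $\Re z<\beta$ are uniquely determined. Hence, for values in $\CI$ of a compact manifold, it is enough to test the property in each $C^m$ or in each $H^t$.

\begin{lemma}[Composition]
\label{LemmaBComp}
  Let $\Psi$ be a smooth map of Banach spaces, defined near $0$, with $\Psi(0)=0$. If $a$ is $\Gamma$-polyhomogeneous, then so is $\Psi(a)$.
\end{lemma}
\begin{proof}
  The Taylor polynomial of $\Psi$ of degree $<M$, evaluated at $a$, is $\Gamma$-polyhomogeneous. All $(\sigma\pa_\sigma)^i a$ are $\cO(\sigma^\delta)$, so the Taylor remainder and its $\sigma\pa_\sigma$-derivatives are $\cO(\sigma^{M\delta})$.
\end{proof}

\subsection{Function spaces}
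\label{SsBFn}

Let $r_0,\sigma_0\in(0,1]$ and
\[
  Z=[0,r_0]_r\times(0,\sigma_0]_\sigma\times\Sph^{n-1}_\omega,\qquad A=\sigma\pa_\sigma.
\]
We consider functions on $Z$ with values in tensors over $\R^n$. A rotation $O$ acts on these by $f\mapsto O^{-1}f(r,\sigma,O\omega)$. Let $\|f\|_m$ be the largest supremum norm of a derivative of $f$ of order $\leq m$ along $\pa_r$, $A$, and a basis of generators of this action. These generators differ from componentwise angular derivatives by constant matrices. We define:
\begin{itemize}
\item $\cC$ is the space of smooth $f$ with $\|f\|_m<\infty$ for all $m$;
\item $\dot\cC$ consists of those $f\in\cC$ which vanish for $\sigma\geq\sigma_0/2$; we extend them by $0$ to $\sigma>\sigma_0$;
\item $\cC^\beta$, for $\beta>0$, consists of those $f\in\cC$ which are $\cO(\sigma^{\beta'})$ for all $\beta'<\beta$;
\item $\cP^\beta$ consists of sums of an element of $\cC^\beta$ and a finite sum~\eqref{EqBSum} with coefficients in $\CI([0,r_0]\times\Sph^{n-1})$.
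\end{itemize}
The interpolation inequality $\|f\|_{C^m}\lesssim\|f\|_{C^0}^{1-m/M}\|f\|_{C^M}^{m/M}$, applied on unit intervals in $\log\sigma$ with $M$ large, shows that \emph{$\cC^\beta$ is stable under the above derivatives}. Thus $f$ is $\Gamma$-polyhomogeneous with values in $\CI([0,r_0]\times\Sph^{n-1})$ if and only if $f\in\cP^\beta$ for all $\beta$. Note also that
\begin{equation}
\label{EqBProd}
  \cP^\beta\subset\cC^\delta,\qquad \cP^\beta\cdot\cP^\beta\subset\cP^{\beta+\delta}\qquad(\beta\geq\delta).
\end{equation}
The following test is standard; cf.\ \cite[Chapter~4]{MelroseBook}.

\begin{lemma}[Test for expansions]
\label{LemmaBTest}
  A function $f\in\cC$ lies in $\cP^\beta$ if and only if $p(A)f\in\cC^\beta$ for some monic polynomial $p$ with roots in $\Gamma$.
\end{lemma}
\begin{proof}
  Every sum~\eqref{EqBSum} is annihilated by such a $p(A)$. For the converse it suffices to show that $g=(A-z)f\in\cP^\beta$, with $z\in\Gamma$, implies $f\in\cP^\beta$. If $g$ is a sum~\eqref{EqBSum}, then the ODE $(A-z)f=g$ has a solution of the same form. If $g\in\cC^\beta$, it has the solution $\sigma^z\int_{\sigma_1}^\sigma s^{-z}g(r,s,\omega)\frac{\dd s}{s}\in\cC^\beta$, where $\sigma_1=0$ if $\Re z<\beta$ and $\sigma_1=\sigma_0$ otherwise. Finally, smooth solutions of the homogeneous equation have the form $\sigma^z a(r,\omega)$.
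\end{proof}

\subsection{Solution operators for the flat model}
\label{SsBOp}

For a pair $v=(h,q)$ of symmetric 2-tensors on $\R^n$, put
\[
  D v=(\pa_i\pa_j h^{i j},\ \pa_i q^{i j}),\qquad J v=(h,\ r\pa h,\ r q).
\]
Fix a smooth $\eta\geq 0$ on $\R$, supported in $(0,\infty)$, with $\int_{\Sph^{n-1}}\eta(\theta\cdot\nu)\,\dd\theta=1$ for unit vectors $\nu$. The matrix $M_\nu=\int\eta(\theta\cdot\nu)\,\theta\otimes\theta\,\dd\theta$ is positive definite. For $t>0$, $\theta\in\Sph^{n-1}$, and $(b,Y)\in\R\oplus\R^n$, set
\[
  G_\nu(t\theta)(b,Y)=\eta(\theta\cdot\nu)\Bigl(t^{2-n}\,b\;\theta\otimes\theta,\ \ t^{1-n}\,(\theta\cdot M_\nu^{-1}Y)\;\theta\otimes\theta\Bigr).
\]
This kernel is supported in $\{x\cdot\nu\geq 0\}$, and it is a fundamental solution of $D$. Indeed, pairing $D G_\nu(b,Y)$ with a test function $\phi$ in polar coordinates gives
\[
  \int\eta(\theta\cdot\nu)\int_0^\infty\Bigl(b\,t\,\pa_t^2\phi(t\theta),\ -(\theta\cdot M_\nu^{-1}Y)\,\theta\,\pa_t\phi(t\theta)\Bigr)\dd t\,\dd\theta=\phi(0)\,(b,Y).
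\]
The two components of $G_\nu$ are smooth away from $0$ and homogeneous of degrees $2-n$ and $1-n$. After a cutoff, their Fourier transforms are therefore $\cO(\langle\xi\rangle^{-2})$ and $\cO(\langle\xi\rangle^{-1})$, so
\begin{equation}
\label{EqBConv}
  G_\nu*\colon H^t_{\rm comp}\to H^{t+2}_{\rm loc}\oplus H^{t+1}_{\rm loc}.
\end{equation}

We now point the cone away from the origin. For bounded $f$ vanishing near $0$, define
\[
  S f(x)=\int G_{y/|y|}(x-y)\,f(y)\,|y|^{-2}\,\dd y.
\]
On the support of the integrand we have $(x-y)\cdot y\geq 0$, and hence $|y|\leq|x|$. So $S f(x)$ depends only on the values of $f$ in $|y|\leq|x|$, and $r^2 D S f=f$ as distributions. Differentiating once under the integral gives $J S f(x)=\int\kappa(x,y)f(y)\,\dd y$. The kernel $\kappa$ is equivariant under rotations and homogeneous of degree $-n$. For $|\omega|=1$ it satisfies
\begin{equation}
\label{EqBKernel}
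  |\kappa(\omega,y)|\lesssim|\omega-y|^{1-n}|y|^{-2},\qquad
  t^2\kappa(\omega,t\theta)\in\CI\bigl([0,1)_t\times\Sph^{n-1}_\theta\times\Sph^{n-1}_\omega\bigr).
\end{equation}
Since $\delta<n-2$, the constant
\[
  C_0=\int_{|y|<1}|\kappa(\omega,y)|\,|y|^{-\delta}\,\dd y
\]
is finite. It does not depend on $\omega$, $r_0$, or $\sigma_0$.

A function $f\in\dot\cC$ defines a family $f_\eps(x)=f(r,\eps/r,\omega)$ on the ball $r\leq r_0$. By homogeneity, $J S f_\eps=(\cK f)_\eps$, where
\begin{equation}
\label{EqBK}
  \cK f(r,\sigma,\omega)=\int_{|y|<1}\kappa(\omega,y)\,f\Bigl(r|y|,\frac{\sigma}{|y|},\frac{y}{|y|}\Bigr)\dd y.
\end{equation}

\begin{lemma}[The outgoing operator]
\label{LemmaBK}
  The operator $\cK$ maps $\dot\cC$ to itself and commutes with $A$. Moreover, for $f\in\dot\cC$:
  \begin{enumerate}
  \item\label{ItBKm} $\|\cK f\|_m\leq C_0\|f\|_m$ for all $m$;
  \item\label{ItBKw} if $|f|\leq r^a\sigma^\beta$ with $a\geq 0$ and $\beta-a\leq\delta$, then $|\cK f|\leq C_0r^a\sigma^\beta$;
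  \item\label{ItBKP} if $f\in\cP^\beta$, then $\cK f\in\cP^\beta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The support condition is preserved since $\sigma/|y|\geq\sigma$. The operator~\eqref{EqBK} commutes with $A$ and with the action of rotations, and each $\pa_r$ produces a factor $|y|\leq 1$. This gives smoothness and~\eqref{ItBKm}. Part~\eqref{ItBKw} follows from $|y|^{a-\beta}\leq|y|^{-\delta}$.

  Part~\eqref{ItBKP} is an elementary case of the pushforward theorem \cite{MelrosePush}, and we prove it directly. By Lemma~\ref{LemmaBTest} and $[A,\cK]=0$, we may assume $f\in\dot\cC\cap\cC^\beta$. Let $\beta'<\beta$, and let $\psi\in\CIc([0,1))$ equal $1$ near $0$. Insert $1=\psi(|y|)+(1-\psi(|y|))$ into~\eqref{EqBK}. The second piece is $\cO(\sigma^{\beta'})$ with all its $A$-derivatives, since $|y|$ is bounded below on its support. In the first piece put $y=t\theta$ and $s=\sigma/t$. Suppressing $(r,\omega)$, it becomes
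  \[
    I(\sigma)=\int_0^\infty(t^{n-2}F)\Bigl(\frac{\sigma}{s},s\Bigr)\frac{\dd s}{s},\qquad
    F(t,s)=\psi(t)\int t^2\kappa(\omega,t\theta)\,f(t r,s,\theta)\,\dd\theta.
  \]
  By~\eqref{EqBKernel}, all $t$-derivatives of $F$ are $\cO(s^{\beta'})$. Under the integral, $A$ acts as $t\pa_t$. Take an integer $M\geq\beta$ and $p(z)=\prod_{i=0}^{M-1}(z-(n-2)-i)$, so that $p(t\pa_t)(t^{n-2}F)=t^{n-2+M}\pa_t^M F$. Then
  \[
    |p(A)I|\lesssim\int_0^1 t^{n-2+M}\Bigl(\frac{\sigma}{t}\Bigr)^{\beta'}\frac{\dd t}{t}\lesssim\sigma^{\beta'}.
  \]
  Thus $p(A)\cK f\in\cC^\beta$, and Lemma~\ref{LemmaBTest} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The constraints map and its linearization}
\label{SCE}

We encode a pair $(\gamma,k)$ by $u=(\fg,\pi)$, where in local coordinates
\[
  \fg^{i j}=(\det\gamma)\gamma^{i j},\qquad \pi^{i j}=k^{i j}-(\tr_\gamma k)\gamma^{i j}.
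\]
Here $\pi$ is a tensor and $\fg$ is a positive definite tensor density of weight $2$, so both are globally defined. The inverse transformation is
\begin{equation}
\label{EqCEInv}
  \gamma=(\det\fg)^{\frac{1}{n-1}}\fg^{-1},\qquad k^{i j}=\pi^{i j}-\tfrac{1}{n-1}(\tr_\gamma\pi)\gamma^{i j}.
\end{equation}
The equations~\eqref{EqICE} are equivalent to $\Phi_\Lambda(u)=0$, where
\[
  \Phi_\Lambda(u)=\Bigl(-(\det\gamma)\bigl(R_\gamma-|k|_\gamma^2+(\tr_\gamma k)^2-2\Lambda\bigr),\ \ \nabla_i\pi^{i j}\Bigr).
\]

\begin{lemma}[Semilinearity]
\label{LemmaCESemi}
  In every coordinate chart,
  \[
    \Phi_\Lambda(u)=D u+N(\fg,\pa\fg,\pi)+\Lambda\,\mu(\fg),\qquad \mu(\fg)=(2\det\gamma,0),
  \]
  where $N$ is a quadratic form in $(\pa\fg,\pi)$ whose coefficients are universal smooth functions of $\fg$.
\end{lemma}
\begin{proof}
  We have $\pa_j\fg^{i j}=(\det\gamma)(\gamma^{i j}\gamma^{a b}-\gamma^{i a}\gamma^{j b})\pa_j\gamma_{a b}$. Modulo quadratic forms in $\pa\gamma$, this gives
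  \[
    \pa_i\pa_j\fg^{i j}\equiv(\det\gamma)(\gamma^{i j}\gamma^{a b}-\gamma^{i a}\gamma^{j b})\pa_i\pa_j\gamma_{a b}\equiv-(\det\gamma)R_\gamma.
  \]
  The terms involving $k$ are quadratic in $\pi$, and $\nabla_i\pi^{i j}-\pa_i\pi^{i j}$ is bilinear in $\pa\gamma$ and $\pi$.
\end{proof}

Let $L$ be the linearization of $\Phi_\Lambda$ at a smooth $u$, which need not be a solution. In every chart,
\begin{equation}
\label{EqCEL}
  L(h,q)=D(h,q)+\bigl(\text{a linear function of $(h,\pa h,q)$ with smooth coefficients}\bigr).
\end{equation}
If $u$ is a solution, then $L$ is the linearization of~\eqref{EqICE} composed on both sides with bundle isomorphisms. KIDs then correspond to solutions of $L^*\xi=0$.

\subsection{KIDs}
\label{SsCEKID}

The next lemma is classical; cf.\ \cite{Moncrief,Corvino,CIP}.

\begin{lemma}[Kernel of the adjoint]
\label{LemmaCEKID}
  \leavevmode
  \begin{enumerate}
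  \item\label{ItCEKID1} On a connected open set, the distributional solutions of $L^*\xi=0$ are smooth and form a finite-dimensional space. A solution which vanishes on a nonempty open subset is zero.
  \item\label{ItCEKID2} Suppose $u$ is a solution without KIDs in $\cU^\circ$. Then each compact subset of $\cU^\circ\setminus\{\fp\}$ lies in a smoothly bounded open set $\Omega\Subset\cU^\circ\setminus\{\fp\}$ on which $L^*$ has trivial kernel.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $\xi=(\phi,Y)$ in a chart. By~\eqref{EqCEL}, the equation $L^*\xi=0$ expresses $\pa_i\pa_j\phi$ linearly in terms of $(\xi,\pa\xi)$, and $Y_{i j}:=\pa_i Y_j+\pa_j Y_i$ linearly in terms of $\xi$. Since $2\pa_i\pa_j Y_l=\pa_i Y_{j l}+\pa_j Y_{i l}-\pa_l Y_{i j}$, the jet $\Xi=(\xi,\pa\xi)$ solves a system $\pa_i\Xi=B_i(x)\Xi$ with smooth $B_i$. Hence $\Xi$ is smooth, and it is determined by its value at one point. This proves~\eqref{ItCEKID1}.

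  Exhaust $\cU^\circ\setminus\{\fp\}$ by an increasing sequence of connected smoothly bounded open sets $\Omega_i\Subset\cU^\circ\setminus\{\fp\}$. The restriction maps between the kernels of $L^*$ on the $\Omega_i$ are injective, so by finite-dimensionality they are eventually bijective. If~\eqref{ItCEKID2} fails, there is therefore a solution $\xi\neq 0$ on $\cU^\circ\setminus\{\fp\}$. Integrating the ODE for $\Xi$ transversally to $\pa\cU^\circ$ extends $\xi$ smoothly to the boundary. Near $\fp$, integrating it along $\pa_n$ from a hyperplane $x^n=\mathrm{const}\neq 0$ gives a smooth function which equals $\Xi$ off the $x^n$-axis, and by continuity off $\fp$. So $\xi$ extends to a nonzero KID on $\ol{\cU^\circ}$, a contradiction.
\end{proof}

\subsection{Localized deformations}
\label{SsCEDef}

Let $\Omega$ be a precompact smoothly bounded open subset of an $n$-manifold. We write $\CIdot(\ol\Omega)$ for smooth sections supported in $\ol\Omega$, and $H_0^t$ for the closure of $\CIc(\Omega)$ in $H^t=H^t(\Omega)$. Thus $\CIdot(\ol\Omega)=\bigcap_t H_0^t$.

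\begin{prop}[Localized deformations with parameters]
\label{PropCEDef}
  Let $L$ be the linearization of $\Phi_\Lambda$ at a smooth $u$, and let $W\subset\Omega$ be open, possibly empty. Suppose that no nonzero solution of $L^*\xi=0$ on $\Omega$ vanishes on $W$. Then there is a map $(\lambda,a,e)\mapsto v$ from a neighborhood of $0$ in $\R\times\CI(\ol\Omega)\times\CIdot(\ol\Omega)$ to $\CIdot(\ol\Omega)$, with $0\mapsto 0$, such that
  \begin{equation}
  \label{EqCEDef}
    \Phi_{\Lambda+\lambda}(u+a+v)=\Phi_{\Lambda+\lambda}(u+a)-e\qquad\text{on }\ol\Omega\setminus W.
  \end{equation}
  It takes smooth families to smooth families, and $\Gamma$-polyhomogeneous families to $\Gamma$-polyhomogeneous families.
\end{prop}
\begin{proof}
  Fix an integer $s>\frac n2$. Below, $t\geq s$ is an integer.

  \pfstep{Parametrix.} Cover $\ol\Omega$ by finitely many charts, each of which either lies in $\Omega$ or identifies $\Omega$ locally with $\{x^n>0\}$. Let $\chi_i$ be a subordinate partition of unity on $\ol\Omega$, and let $\chi_i'$ have compact support in the $i$-th chart and equal $1$ near $\supp\chi_i$. With $\nu=(0,\ldots,0,1)$, put
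  \[
    Q_0f=\sum_i\chi_i'\,G_\nu*(\chi_i f),
  \]
  each term being computed in its own chart. Since $x^n\geq 0$ on $\supp G_\nu$, the operator $Q_0$ preserves $\CIc(\Omega)$. By~\eqref{EqBConv} and~\eqref{EqCEL}, the maps
  \[
    Q_0\colon H_0^t\to H_0^{t+2}\oplus H_0^{t+1},\qquad L Q_0-I\colon H_0^t\to H_0^{t+1}
  \]
  are bounded. In particular, $L Q_0$ is Fredholm of index $0$ on $H_0^s$.

  \pfstep{Removal of the cokernel.} A functional on $H_0^s$ which annihilates $L(\CIc(\Omega))+\CIc(W)$ is a distribution $\xi$ on $\Omega$ with $L^*\xi=0$ and $\xi|_W=0$. So it vanishes, and this subspace is dense. We can thus choose $v_i\in\CIc(\Omega)$ and $c_i\in\CIc(W)$, $1\leq i\leq d$, so that the $L v_i+c_i$ form a basis of a complement of the range of $L Q_0$. Choose $\ell_1,\ldots,\ell_d\in(H_0^s)^*$ whose restrictions form a basis of $(\ker L Q_0)^*$, and put
  \[
    Q f=Q_0f+\sum_i\ell_i(f)v_i,\qquad C f=\sum_i\ell_i(f)c_i.
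  \]
  Then $L Q+C$ is injective and of index $0$ on $H_0^s$, hence invertible. Moreover, $R_1:=L Q+C-I$ maps $H_0^t\to H_0^{t+1}$.

  \pfstep{The nonlinear equation.} Let $\cR(\lambda,a,v)=\Phi_{\Lambda+\lambda}(u+a+v)-\Phi_{\Lambda+\lambda}(u+a)-L v$. Since $C f$ is supported in $W$, we obtain~\eqref{EqCEDef} for $v=Q f$ once
  \begin{equation}
  \label{EqCEDefEq}
    f+R_1f+\cR(\lambda,a,Q f)+e=0.
  \end{equation}
  By Lemma~\ref{LemmaCESemi}, the terms involving $D$ cancel in $\cR$. Thus $\cR$ is a smooth function of the base point, of $\lambda$, and of the jets $(h,\pa h,q)$ of $a$ and $v$, and it vanishes when the jet of $v$ does. Consequently $\cR(\lambda,a,Q f)$ is a smooth map $\R\times H^{t+2}\times H_0^t\to H_0^{t+1}$ on the open set where the metrics are positive definite. Its $f$-derivative at the origin is zero.

  The implicit function theorem now solves~\eqref{EqCEDefEq} by a smooth map $f=\Psi(\lambda,a,e)\in H_0^s$, with $\Psi(0)=0$, on a neighborhood $\mathcal V$ of $0$ in $\R\times H^{s+2}\times H_0^s$. The second and third terms of~\eqref{EqCEDefEq} gain one derivative. By induction on $t$, the map $\Psi$ is therefore smooth from $\mathcal V\cap(\R\times H^{t+2}\times H_0^t)$ to $H_0^t$ for every $t$. Lemma~\ref{LemmaBComp} finishes the proof.
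\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gluing construction}
\label{SGl}

\begin{definition}[Gluing data]
\label{DefGl}
  We are given a smooth solution $(\gamma,k)$ of~\eqref{EqICE} on $X$, a point $\fp\in X$, a smoothly bounded compact set $\hat K\subset\R^n$ (possibly empty), and a smooth solution $(\hat\gamma,\hat k)$ on $\R^n\setminus\hat K^\circ$ of~\eqref{EqICE} with cosmological constant $0$. The components of $\hat\gamma-I$ and $|\hat x|\hat k$ are assumed to be polyhomogeneous in $|\hat x|^{-1}$, with values in $\CI(\Sph^{n-1})$ and with an index set $\cE$ satisfying $\Re\cE>0$. From now on, $\Gamma$ is the additive semigroup generated by the exponents of $\cE$ and the integers $\geq n-2$.
\end{definition}

\begin{thm}[Main result, detailed version]
\label{ThmGl}
  Given gluing data, let $\cU^\circ\ni\fp$ be a connected, precompact, smoothly bounded open set without KIDs, and let $\hat K\subset B(0,\hat R_0)$. Then there are $\eps_\sharp>0$ and a smooth family $(\gamma_\eps,k_\eps)$, $0<\eps<\eps_\sharp$, of solutions of~\eqref{EqICE} on $X\setminus\eps\hat K^\circ$ with the following properties.
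  \begin{enumerate}
  \item\label{ItGlLoc}{\rm (Localization.)} $(\gamma_\eps,k_\eps)=(\gamma,k)$ outside a fixed compact subset of $\cU^\circ$.
  \item\label{ItGlHat}{\rm (Behavior at $\hat X$.)} The components of $(\gamma_\eps,\eps k_\eps)$ at $x=\eps\hat x$ are smooth in $(\eps,\hat x)$ down to $\eps=0$, where they equal those of $(\hat\gamma,\hat k)$. Near $\{|\hat x|\leq\hat R_0\}$ they are smooth functions of $(\eps^2\Lambda,\hat x)$. In particular, if $\Lambda=0$, they equal those of $(\hat\gamma,\hat k)$ there for all $\eps$.
  \item\label{ItGlCirc}{\rm (Behavior at $X_\circ$.)} On compact subsets of $X\setminus\{\fp\}$, the difference $(\gamma_\eps-\gamma,k_\eps-k)$ is $\Gamma$-polyhomogeneous in $\eps$ with values in $\CI$.
  \item\label{ItGlCorner}{\rm (Behavior at the corner.)} For some $r_1>0$, the components of $(\gamma_\eps-\gamma,\,r(k_\eps-k))$ are $\Gamma$-polyhomogeneous in $\sigma$ with values in $\CI([0,r_1]\times\Sph^{n-1})$.
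  \end{enumerate}
\end{thm}

Let $\cE_\sharp$ be the smallest index set, closed under addition, which contains all $(z,l)$ occurring in~\eqref{ItGlCirc} and~\eqref{ItGlCorner}. Its exponents lie in $\Gamma$, so $\min\Re\cE_\sharp\geq\min(\min\Re\cE,n-2)$. Taylor expansion in $r$ shows that the family is polyhomogeneous on $\tilde X$. In the terminology of \cite[\S4.3]{Hintz}, it is an $(\hat\cE_\sharp,\cE_\sharp)$-smooth total family with boundary data $(\hat\gamma,\hat k)$ and $(\gamma,k)$, where $\hat\cE_\sharp=\{1,2,\ldots\}\times\{0\}$. This gives \cite[Theorems~1.1, 1.2, and 5.2]{Hintz}, subject to the following correction.

\begin{rmk}[The cosmological constant]
\label{RmkGlLambda}
  In the arXiv version of \cite{Hintz}, Theorem~5.2(2) asserts exact equality with the rescaled data $(\hat\gamma,\hat k)$ near $\{|\hat x|\leq\hat R_0\}$ for every $\Lambda$. For $\Lambda\neq 0$ this contradicts~\eqref{EqICE}, because every rescaling of $(\hat\gamma,\hat k)$ has cosmological constant $0$. Part~\eqref{ItGlHat} gives equality up to $\cO(\eps^2\Lambda)$, and the first equation in~\eqref{EqICE} shows that this order cannot be improved. If one prefers exact equality, one can cut off this $\cO(\eps^2\Lambda)$ term just outside $|\hat x|=\hat R_0$; the constraints then hold beyond the cutoff.
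\end{rmk}

The rest of this section proves Theorem~\ref{ThmGl}.

\subsection{Approximate solution}
\label{SsGlApp}

Extend $(\hat\gamma,\hat k)$ smoothly to $\R^n$, keeping $\hat\gamma$ Riemannian; the extension need not solve the constraints in $\hat K^\circ$. Let $\hat u$, $u$, and $u_\flat=(I,0)$ encode $(\hat\gamma,\hat k)$, $(\gamma,k)$, and the flat data. Put $w_\flat=J u_\flat$. Since $N$ is quadratic, Lemma~\ref{LemmaCESemi} gives, for any $u'=(\fg',\pi')$ near $\fp$,
\begin{equation}
\label{EqGlN}
  r^2\Phi_\Lambda(u')=r^2D u'+\cN(r,J u'),\qquad \cN(r,w):=N(w)+r^2\Lambda\,\mu(w),
\end{equation}
where $\mu$ depends only on the first component of $w$. The rescaling $\mathsf s_\eps u'(x)=(\fg'(\hat x),\eps^{-1}\pi'(\hat x))$ satisfies
\begin{equation}
\label{EqGlScale}
  (J\mathsf s_\eps u')(x)=(J u')(\hat x),\qquad
  r^2\Phi_\Lambda(\mathsf s_\eps u')(x)=|\hat x|^2\Phi_{\eps^2\Lambda}(u')(\hat x).
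\end{equation}

We choose constants in the order $c$, $R$, $r_0$. As $\pa_w\cN(0,w_\flat)=0$, there is $c\in(0,1)$ such that $\cN$ is defined and
\begin{equation}
\label{EqGlLip}
  |\pa_w\cN(r,w)|\leq\frac{1}{2C_0}\qquad\text{for } r\leq c,\ \ |w-w_\flat|\leq 2c.
\end{equation}
By asymptotic flatness and Lemma~\ref{LemmaBComp}, the functions $J\hat u-w_\flat$ and $|\hat x|^2D\hat u$ are $\Gamma$-polyhomogeneous in $\sigma=|\hat x|^{-1}$. Fix $R>\max(1,\hat R_0)$ with $|J\hat u-w_\flat|\leq c/2$ for $|\hat x|\geq R$, and put $\sigma_0=1/R$.

Next we adjust the cosmological constant of $\hat u$ on a compact set. (This is unnecessary if $\Lambda=0$.) Apply Proposition~\ref{PropCEDef} to $\Phi_0$ at $\hat u$, with $\Omega=B(0,4R)$ and $W=\Omega\setminus\ol{B(0,3R)}$. Its hypothesis holds by Lemma~\ref{LemmaCEKID}\eqref{ItCEKID1}. Take $a=0$ and $e=\lambda\psi\mu(\hat\fg)$, where $\psi\in\CIc(\Omega)$ equals $1$ on $B(0,3R)$. This produces a family $\hat u^\lambda=\hat u+v$, smooth in $\lambda$ near $0$, with
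\begin{equation}
\label{EqGlLambda}
  \hat u^0=\hat u,\qquad
  \hat u^\lambda=\hat u\ \ \text{for }|\hat x|\geq 4R,\qquad
  \Phi_\lambda(\hat u^\lambda)=0\ \ \text{on }B(0,3R)\setminus\hat K^\circ.
\end{equation}

Let $\chi(\sigma)$ be a smooth function equal to $1$ near $0$ and to $0$ for $\sigma\geq\sigma_0/2$. Our approximate solution near $\fp$ is
\[
  u^{\rm app}_\eps=\mathsf s_\eps\hat u^{\eps^2\Lambda}+\chi(\sigma)(u-u_\flat).
\]
Using $\eps=r\sigma$ and $\hat x=\omega/\sigma$, we regard the following as functions on $Z$:
\[
  w_X=J u,\qquad w_0=J u^{\rm app}_\eps,\qquad \hat w=w_0-w_X,\qquad e_0=r^2\Phi_\Lambda(u^{\rm app}_\eps).
\]
Since $\gamma(\fp)=I$, the function $w_X$ is smooth in $(r,\omega)$ and equals $w_\flat$ at $r=0$.

\begin{lemma}[Error of the approximate solution]
\label{LemmaGlApp}
  For sufficiently small $r_0\leq c$, the functions $\hat w$ and $e_0$ lie in $\cP^\beta$ for all $\beta$. Moreover, $e_0\in\dot\cC$, and
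  \[
    w_0|_{r=0}=J\hat u,\qquad e_0|_{r=0}=0,\qquad
    |w_0-w_\flat|\leq c,\qquad |e_0|\leq\frac{c}{2C_0}\sigma^\delta.
  \]
\end{lemma}
\begin{proof}
  At fixed $\eps$, each $r\pa_{x^i}$ is a combination of $r\pa_r-A$ and angular derivatives, with coefficients smooth in $\omega$. The pair $(\fg-I,r\pi)$ associated with $u$ is smooth in $(r,\omega)$ and vanishes at $r=0$. Together with~\eqref{EqGlScale}, this shows that $w_0$ and $r^2D u^{\rm app}_\eps$ are smooth down to $r=0$, with boundary values $J\hat u$ and $|\hat x|^2D\hat u$. For small $\sigma$ we have $u^{\rm app}_\eps=u+(\mathsf s_\eps\hat u-u_\flat)$, so $\hat w=J\hat u-w_\flat$ is $\Gamma$-polyhomogeneous. Thus $|w_0-w_\flat|\leq c/2+C r$, and $e_0$ is defined when $r_0$ is small.

  Since $\Phi_\Lambda(u)=0$, we have for small $\sigma$
  \[
    e_0=|\hat x|^2D\hat u+\cN(r,w_X+\hat w)-\cN(r,w_X),
  \]
  which is $\Gamma$-polyhomogeneous by Lemma~\ref{LemmaBComp}. By~\eqref{EqGlScale} and~\eqref{EqGlLambda}, $e_0$ vanishes for $\sigma\geq\sigma_0/2$. At $r=0$ it equals $|\hat x|^2\Phi_0(\hat u)=0$. Hence $|e_0|\leq C r\sigma^\delta$, and it remains to decrease $r_0$.
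\end{proof}

We fix such an $r_0$, small enough that also $\{r\leq r_0\}\subset\cU^\circ$.

\subsection{True solution near $\fp$}
\label{SsGlT}

For $f\in\dot\cC$, we have $r^2D S f_\eps=f_\eps$ and $J S f_\eps=(\cK f)_\eps$; the latter identity shows that $S f_\eps$ is smooth. By~\eqref{EqGlN}, the data $u^{\rm app}_\eps+S f_\eps$ therefore solve the constraints in $R\eps\leq r\leq r_0$ provided that
\begin{equation}
\label{EqGlFix}
  f=-e_0-\cN(r,w_0+\cK f)+\cN(r,w_0).
\end{equation}

\begin{prop}[Solution of the integral equation]
\label{PropGlT}
  Equation~\eqref{EqGlFix} has a solution $f\in\dot\cC\cap\cC^\delta$ with $f|_{r=0}=0$ and $|\cK f|\leq c$.
\end{prop}
\begin{proof}
  Let $f_0=0$, and let $f_{i+1}$ be the right hand side of~\eqref{EqGlFix} evaluated at $f_i$. We claim that $f_i\in\dot\cC$, $f_i|_{r=0}=0$, and $|f_i|\leq C_0^{-1}c\,\sigma^\delta$. If this holds for $f_i$, then $\cK f_i\in\dot\cC$ vanishes at $r=0$, and $|\cK f_i|\leq c\,\sigma^\delta\leq c$ by Lemma~\ref{LemmaBK}\eqref{ItBKw}. The claim for $f_{i+1}$ then follows from~\eqref{EqGlLip} and Lemma~\ref{LemmaGlApp}. In the same way, $\|f_{i+1}-f_i\|_0\leq\frac12\|f_i-f_{i-1}\|_0$, so the $f_i$ converge uniformly to a solution $f$.

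  Now let $m\geq 1$, and suppose that $\sup_i\|f_i\|_{m-1}<\infty$. Apply a derivative $V$ of order $m$ to the formula for $f_{i+1}$. The only term which is not bounded by this hypothesis is $\pa_w\cN(r,w_0+\cK f_i)\,V\cK f_i$. By~\eqref{EqGlLip} and Lemma~\ref{LemmaBK}\eqref{ItBKm},
  \[
    \|f_{i+1}\|_m\leq\tfrac12\|f_i\|_m+C_m,
  \]
  with $C_m$ independent of $i$. Hence $\sup_i\|f_i\|_m<\infty$. This holds for all $m$ by induction, so $f\in\dot\cC$.
\end{proof}

\subsection{Polyhomogeneity}
\label{SsGlPhg}

\begin{prop}[Expansion of the solution]
\label{PropGlPhg}
  The functions $f$ and $\cK f$ lie in $\cP^\beta$ for all $\beta$.
\end{prop}
\begin{proof}
  We linearize at $\sigma=0$. The matrix $B(r,\omega)=\pa_w\cN(r,w_X)$ is smooth and vanishes at $r=0$. Since $w_X=\lim_{\sigma\to 0}w_0$, it satisfies $|B|\leq(2C_0)^{-1}$. By Lemma~\ref{LemmaBK}, the operator $T=-B\cK$ on $\dot\cC$ has the following properties:
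  \begin{enumerate}
  \item[(a)] it commutes with $A$ and preserves $\dot\cC\cap\cP^\beta$;
  \item[(b)] it maps functions which are $\cO(r^a)$, $a\geq 0$, to functions which are $\cO(r^{a+1})$;
  \item[(c)] it has norm $\leq\frac12$ for the norm $\sup r^{-a}\sigma^{-\beta}|\cdot|$ whenever $0\leq\beta\leq a$.
  \end{enumerate}

  \pfstep{Linear step.} We claim that $g:=(I-T)f\in\cP^\beta$ implies $f\in\cP^\beta$. Fix an integer $M\geq\beta$ and write
  \[
    f=\sum_{i=0}^{M-1}T^i g+T^M f.
  \]
  The sum lies in $\cP^\beta$ by~(a), and so does $T^M g$. Lemma~\ref{LemmaBTest} gives a polynomial $p$ with $g':=p(A)T^M g\in\cC^\beta$. By~(b), $T^M g$ vanishes to order $M$ at $r=0$, and hence so does $g'$. Taylor's formula in $r$ then gives $g'=\cO(r^M\sigma^{\beta'})$ for all $0<\beta'<\beta$.

  The function $f'=p(A)T^M f\in\dot\cC$ is bounded and solves $(I-T)f'=g'$. By~(c) with $a=\beta=0$, it equals $\sum_{i\geq 0}T^i g'$. By~(c) with the weight $r^M\sigma^{\beta'}$, this series is $\cO(r^M\sigma^{\beta'})$. So $f'\in\cC^\beta$. By Lemma~\ref{LemmaBTest}, $T^M f\in\cP^\beta$, which proves the claim.

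  \pfstep{Induction.} Put $\cQ(w)=\cN(r,w_X+w)-\cN(r,w_X)-B w$. Equation~\eqref{EqGlFix} reads
  \begin{equation}
  \label{EqGlInd}
    (I-T)f=-e_0-\cQ(\hat w+\cK f)+\cQ(\hat w).
  \end{equation}
  Suppose $f\in\cP^\beta$ with $\beta\geq\delta$, as is the case for $\beta=\delta$. Then $\hat w$ and $\hat w+\cK f$ lie in $\cP^\beta$. Expand $\cQ$ in $w$ up to an order $M$ with $M\delta\geq\beta+\delta$. The coefficients are smooth in $(r,\omega)$, and all terms are at least quadratic. By~\eqref{EqBProd}, these terms lie in $\cP^{\beta+\delta}$, and the remainder lies in $\cC^{M\delta}$. So the right hand side of~\eqref{EqGlInd} lies in $\cP^{\beta+\delta}$, and the linear step gives $f\in\cP^{\beta+\delta}$. Thus $f\in\cP^\beta$ for all $\beta$, and Lemma~\ref{LemmaBK}\eqref{ItBKP} gives the same for $\cK f$.
\end{proof}

\subsection{Localization}
\label{SsGlLoc}

\begin{proof}[Proof of Theorem~\ref{ThmGl}]
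  For small $\eps$, put $u'_\eps=u^{\rm app}_\eps+S f_\eps$ on $\{r\leq r_0\}\setminus\eps\hat K^\circ$. For $|\hat x|\leq 2R$ this equals $\mathsf s_\eps\hat u^{\eps^2\Lambda}$. For $|\hat x|\geq R$ we have
  \[
    J u'_\eps-J u=\hat w+\cK f\in\bigcap_\beta\cP^\beta,\qquad (J u'_\eps)|_{r=0}=J\hat u.
  \]
  By~\eqref{EqGlLambda} and~\eqref{EqGlFix}, $u'_\eps$ solves the constraints in both regions. The formulas~\eqref{EqCEInv} are smooth in $\fg$ and linear in $\pi$. By Lemma~\ref{LemmaBComp}, the data encoded by $u'_\eps$ therefore have properties \eqref{ItGlHat}--\eqref{ItGlCorner} in $r\leq r_0$.

  Let $\zeta\in\CIc(\{r<r_0\})$ equal $1$ for $r\leq r_0/2$, and put $u''_\eps=u+\zeta(u'_\eps-u)$ on $X\setminus\eps\hat K^\circ$. The error $e_\eps=\Phi_\Lambda(u''_\eps)$ is supported in the annulus $\{r_0/2\leq r\leq r_0\}$. By Lemma~\ref{LemmaCEKID}\eqref{ItCEKID2}, this annulus lies in a smoothly bounded open set $\Omega\Subset\cU^\circ\setminus\{\fp\}$ on which the adjoint linearization at $u$ has trivial kernel. On $\ol\Omega$, both $a_\eps=u''_\eps-u$ and $e_\eps$ are $\Gamma$-polyhomogeneous in $\eps$; in particular, they tend to $0$.

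  Proposition~\ref{PropCEDef}, with $W=\emptyset$ and $\lambda=0$, gives a $\Gamma$-polyhomogeneous family $v_\eps\in\CIdot(\ol\Omega)$ with $\Phi_\Lambda(u''_\eps+v_\eps)=0$ for small $\eps$. Since $\ol\Omega$ is a compact subset of $\cU^\circ\setminus\{\fp\}$, the data $(\gamma_\eps,k_\eps)$ encoded by $u''_\eps+v_\eps$ have properties \eqref{ItGlLoc}--\eqref{ItGlCorner}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
\label{SA}

Suppose that $n=3$ and that $\hat\gamma-I$ and $|\hat x|\hat k$ have expansions in positive integer powers of $|\hat x|^{-1}$, as is the case for boosted Kerr data. Then $\Gamma=\{1,2,\ldots\}$. The glued family is thus smooth at $\hat X$, and its expansion at $X_\circ$ involves only the functions $\eps^i(\log\eps)^l$ with $i,l\in\N_0$.

The proof also covers backgrounds which have KIDs.

\begin{cor}[Gluing in the presence of KIDs]
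\label{CorA}
  Omit the hypothesis on KIDs in Theorem~\ref{ThmGl}, and let $W\subset\cU^\circ$ be any nonempty open set. Then the conclusions hold, except that the constraint equations are asserted only outside $W$.
\end{cor}
\begin{proof}
  Shrink $W$ so that $W\Subset\cU^\circ\setminus\{\fp\}$. In~\S\ref{SsGlLoc}, take $\Omega$ to be connected and to contain $W$ as well as the annulus. Proposition~\ref{PropCEDef} applies to $(\Omega,W)$ by Lemma~\ref{LemmaCEKID}\eqref{ItCEKID1}.
\end{proof}

For Kerr or Kerr--(anti) de~Sitter data $(\gamma,k)$, placing $W$ in the black hole interior recovers \cite[Theorem~6.2]{Hintz}, with the correction of Remark~\ref{RmkGlLambda}.

\end{document}
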